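# Spin-flip losses of magnetically trapped atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bias field removes the field zero of a magnetic trap, but Majorana spin flips persist at a small rate, usually estimated by Fermi's golden rule. Here we derive the exact asymptotic rate, including its prefactor, for stretched-state atoms of any spin in the transverse field of an Ioffe–Pritchard trap. The standard exponent is incorrect. For integer spin the rate falls as $\exp[-\frac23(4-\sqrt2)\lambda]$ rather than $\exp(-2\lambda)$, where $\lambda$ is the Zeeman energy at the trap bottom in units of the vibrational quantum. For spins above 1 the rate also oscillates with the bias field. For spins 3/2 and 2, it is suppressed by a further exponential factor at an infinite sequence of fields.

**Contents.** 1. Introduction: How leaky is a plugged trap? 2. Loss rates. 3. Following the atom into the complex plane. 4. Extracting the lifetime. 5. Conclusion.

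---

Magnetic trapping requires an atom's spin to follow the local field. In their survey of cold-atom methods, Stamper-Kurn and Thywissen [1] explain that this fails near the center of a quadrupole trap, and that long-lived samples are therefore held in Ioffe–Pritchard traps. They do not say how long such samples can live.

This paper answers that question for a single atom in a low-lying level. We first give the results and apply them to $^{87}$Rb. The later sections contain the proofs.

## 1. Introduction: How leaky is a plugged trap?

Nonadiabatic spin flips were first treated by Majorana, for a prescribed time-dependent field [2]. For a trapped atom, the standard estimate is that of Sukumar and Brink [3], who later extended it to arbitrary spin [4]. Related calculations appear in Ref. [5], and the estimate is used in work on atom chips [6]. One approximates the trap as harmonic and treats the nonadiabatic coupling by the golden rule. For the ground state of integer-spin atoms, the result is proportional to $e^{-2\lambda}$.

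Why should this fail when the trapped state is so nearly harmonic? The escaping atom carries a momentum far in the tail of the trapped wavefunction, and that tail is sensitive to the anharmonicity of the trap. Moreover, an atom with spin above 1 leaves by way of other trapped sublevels. These have vibrational levels close to its own energy, so they cannot be removed by a closure approximation as in Ref. [4].

Other approaches cover parts of the problem. Widths in magnetic guides have been computed numerically by complex scaling [7, 8]. The spin-1/2 Hamiltonian is also a Jahn–Teller model, whose widths have been studied quasiclassically [9], so we claim no priority for the spin-1/2 exponent. Rigorous widths are known for two-channel models with a conical intersection [10] or with phase-space tunneling [11]. To our knowledge, the rates given below for spin 1 and higher are new, as is their suppression at special fields.

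Our method builds on the idea that nonadiabatic transitions occur at complex degeneracies [12]. In a magnetic trap, all the Zeeman levels meet at the same complex point. We solve that crossing using Majorana's reduction of arbitrary spin to spin 1/2 [2].

## 2. Loss rates

### 2.1 Trap basics

We use the same Hamiltonian as Ref. [4],

$$
H=\frac{p_x^2+p_y^2}{2M}+\frac{\mu}{F}\,\mathbf F\cdot\mathbf B,\qquad \mathbf B=(B'x,\,-B'y,\,B_0).
$$

This is the Ioffe–Pritchard field without its axial curvature. Here $\mu>0$ is the moment of the stretched, weak-field-seeking state, which we label $m=F$. A negative $g$-factor is covered by time reversal. The trap frequency and adiabaticity parameter are

$$
\omega=B'\sqrt{\mu/MB_0},\qquad \lambda=\mu B_0/\hbar\omega .
$$

A level with radial and orbital quantum numbers $n$ and $\ell$ has energy close to

$$
E_0=\mu B_0+N\hbar\omega,\qquad N=2n+|\ell|+1 .
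$$

It is really a resonance, with imaginary part $-\hbar\Gamma/2$. Sublevels with $m>0$ are trapped, and those with $m\le0$ are open. The highest open sublevel is $m_0=0$ for integer spin and $m_0=-1/2$ for half-integer spin.

### 2.2 The decay law

Define

$$
S(x)=\int_0^{\pi/2}\!\sqrt{2-2x\cos\vartheta}\,\cos\vartheta\,d\vartheta,\qquad
S_1(x)=\int_0^{\pi/2}\!\frac{\cos\vartheta\,d\vartheta}{\sqrt{2-2x\cos\vartheta}},
$$

and

$$
\sigma=2S(m_0/F)-2S(1),\qquad K=16(\sqrt2-1)^2\,e^{2\sqrt2-4-2S_1(m_0/F)} .
$$

Each intermediate sublevel $0<m<F$ contributes a vibrational phase

$$
\Phi_m=\lambda\int\!\sqrt{2\Big(1+\frac N\lambda-\frac mF\sqrt{1+r^2}\Big)}\,dr-\frac\pi2(\ell+F-m+1),
\tag{1}
$$

where the integral covers those $r>0$ for which the radicand is positive. Starting from $\alpha_F=1$, set

$$
\alpha_m=\frac{i\cot\Phi_m-1}{2}\sum_{m'>m}\langle m|e^{F_-}|m'\rangle\alpha_{m'}\quad(0<m<F),\qquad
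P=\Big|\sum_{m>0}\langle m_0|e^{F_-}|m\rangle\alpha_m\Big|^2 ,
\tag{2}
$$

with $F_-$ the spin-lowering operator.

**Result 1.** *Fix $F$, $n$, $\ell$ and $c>0$. Let $\lambda\to\infty$ with $|\sin\Phi_m|\ge c$ for all $0<m<F$. For some $\eta>0$, exactly one resonance of the given angular momentum lies within $\eta\hbar\omega$ of $E_0$. Its distance from $E_0$ is $O(\hbar\omega\lambda^{-1/2})$, and its decay rate is*

$$
\Gamma=2\omega\,\frac{(K\lambda)^N}{n!\,(n+|\ell|)!}\;e^{-\sigma\lambda}\,\big[P+o(1)\big].
\tag{3}
$$

The condition on $\Phi_m$ excludes near-degeneracy with a level of another trapped sublevel. It is empty for $F\le1$. The lowest spins give the following constants.

| $F$ | $\sigma$ | $K$ | $P$ |
|---|---|---|---|
| 1/2 | $8/3$ | $16e^{-4}$ | $1$ |
| 1 | $\frac23(4-\sqrt2)\approx1.724$ | $16(\sqrt2-1)^2e^{\sqrt2-4}\approx0.207$ | $2$ |
| 3/2 | $\approx2.07$ | $\approx0.24$ | $3\cot^2\Phi_{1/2}$ |
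| 2 | as for $F=1$ | as for $F=1$ | $6\cot^2\Phi_1$ |

All integer spins share the same $\sigma$ and $K$. For every $F>1$ the factor $P$ is asymptotically quasi-periodic in $\lambda$. It is not identically zero: giving $\lambda$ a large positive imaginary part removes every term of Eq. (2) except the nonzero direct one.

For example, in the vibrational ground state of $^{87}$Rb we find

$$
\Gamma_{|1,-1\rangle}\simeq0.83\,\omega\lambda\,e^{-1.724\lambda},\qquad
\Gamma_{|2,2\rangle}\simeq2.48\,\omega\lambda\cot^2\!\Phi_1\,e^{-1.724\lambda}.
$$

The corresponding rates of Ref. [4] are $\pi\omega e^{-2\lambda}$ and $(27\pi/2)\omega\lambda^{-2}e^{-2\lambda}$. For $|1,-1\rangle$ atoms at $B_0=0.2$ G and $\omega=2\pi\times14$ kHz, we have $\lambda\approx10$. The leading term of Eq. (3) then gives a lifetime of about 40 s, against about half an hour from the golden rule. These numbers are only indicative, since we do not bound the $o(1)$ term at a given $\lambda$.

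### 2.3 Magic bias fields

For $F=2$, the direct path to $m=0$ interferes with the path through the $m=1$ levels, as in a Fano profile [13]. The vibrational ground state has $\Phi_1\approx1.30\lambda-0.19$ modulo $\pi$, so $P$ vanishes at intervals of about 2.4 in $\lambda$. Oscillating loss rates also occur in golden-rule treatments of rf-dressed traps [14], but they do not arise there from an intermediate trapped sublevel.

At the zeros of $P$, the leading loss channel can be closed to exponential accuracy.

**Result 2.** *Let $F=3/2$ or $2$, and fix $n$, $\ell$ and $\zeta>0$. For every sufficiently large solution $\lambda_*$ of $\cos\Phi_{F-1}=0$, there is a value $\lambda=\lambda_*+o(1)$ at which*

$$
\Gamma\le\omega\,e^{-(\sigma'-\zeta)\lambda},\qquad \sigma'=2S\big((F-3)/F\big)-2S(1).
\tag{4}
$$

Here $\sigma'=8/3$ for $F=3/2$, and $\sigma'\approx2.23$ for $F=2$. Thus the loss of $|2,2\rangle$ atoms is exponentially faster than the golden-rule prediction at typical fields, and exponentially slower at these magic fields.

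## 3. Following the atom into the complex plane

### 3.1 Coupled waves

We measure length in units of $B_0/B'$ and energy in units of $\mu B_0/F$. After reflecting $y$,

$$
H=-\tfrac12h^2\nabla^2+F_z+xF_x+yF_y,\qquad h=\Omega/\lambda,\qquad \Omega=\sqrt F .
$$

The vibrational quantum is $h\Omega$. We write $E=F+h\Omega\mathcal N$, with complex $\mathcal N$ in the small disc $|\mathcal N-N|\le\eta$.

Put $j=\ell+F$, $\Lambda=j-F_z$ and $\psi=e^{i\Lambda\varphi}u(r)/\sqrt r$. The $d=2F+1$ components of $u$ obey

$$
h^2u''=\Big[2(F_z+rF_x-E)+h^2\,\frac{\Lambda^2-1/4}{r^2}\Big]u .
\tag{5}
$$

The solutions regular at the origin form a $d$-dimensional space. For them $u/\sqrt r$ is entire, and

$$
u(r)=ie^{i\pi\Lambda}\,u(e^{-i\pi}r).
\tag{6}
$$

The right side of Eq. (6) solves Eq. (5) whenever $u$ does. As in complex scaling, a resonance is a regular solution that decays along a ray of small positive angle $\epsilon$.

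Introduce

$$
w=\sqrt{1+r^2},\quad \theta=\arctan r,\quad e_m=e^{-i\theta F_y}|m\rangle,\quad k_m=\sqrt{2(E-mw)},
$$

with $\mathrm{Re}\,k_m>0$. The WKB waves are

$$
v_m^\pm=k_m^{-1/2}\exp\Big(\pm\frac ih\int_0^rk_m\Big)\,e_m .
$$

Define amplitudes by $u=\sum_m(a_m^++a_m^-)k_m^{-1/2}e_m$ and $hu'=i\sum_m(a_m^+-a_m^-)k_m^{1/2}e_m$. Then, exactly,

$$
\frac{da_m^\pm}{dr}=\pm\frac{ik_m}{h}a_m^\pm+\frac{k_m'}{2k_m}a_m^\mp
+\frac i2\sum_{m',\,s=\pm}\frac{\theta'(F_y)_{mm'}(k_m\pm sk_{m'})\mp hQ_{mm'}}{\sqrt{k_mk_{m'}}}\,a_{m'}^s ,
\tag{7}
$$

where $Q_{mm'}=e_m^T(\Lambda^2-\frac14)e_{m'}/r^2$. We denote everything after the first term by $\mathcal Ca$.

The field magnitude $w$ vanishes at $r=\pm i$. The growth of $v_m^-$ between $0$ and $i$ is measured by

$$
I_m=\frac1h\int_0^1k_m(is)\,ds .
$$

The real parts of these actions increase by amounts of order $1/h$ as $m$ decreases. In estimates, $I_m$ means the real part.

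We fix constants in the following order: a small angle $\epsilon$, a large radius $X$, and a small height $\delta$. Then we let $h\to0$. The radius is chosen so that

$$
|v_m^\mp(X\pm i\delta)|\le e^{-I_{-F}-1/h}\qquad(m>0).
$$

Constants called $C$ are independent of $\delta$ and $h$. The symbol $\lesssim$ allows factors that depend on $\delta$.

### 3.2 A WKB estimate

We use Levinson's method [15] in the following form. Consider $a'=(D/h+B+R)a$ along a path, where $D$ is diagonal with distinct entries and $B$ is off-diagonal. Set $T_{bc}=hB_{bc}/(D_c-D_b)$ for $b\ne c$, with zero diagonal, and let

$$
\mathcal E=\sup\|T\|+\int\big(\|T'\|+\|B\|\|T\|+\|R\|\big)\,|dr| .
$$

Suppose that $\mathcal E$ is small. Suppose also that each other mode either outgrows mode $c$ all along the path or is outgrown by it, up to a bounded factor. Then there is a solution

$$
a=\exp\Big(\int D_c/h\Big)\,\big[\,|c\rangle+O(\mathcal E)\big],
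$$

which we call *pure* in mode $c$.

To see this, substitute $a=(1+T)\tilde a$. This removes $B$ and leaves a remainder with integral $O(\mathcal E)$. Integrate mode $c$ and the faster-growing modes from the far end of the path, and the other modes from the near end. All kernels are bounded, so the resulting integral equation is a contraction.

The solution is holomorphic in $E$. The same argument applies to a group of modes that outgrows the rest. In particular, a subspace that starts close to such a group stays close to it.

### 3.3 Large and small waves

Let $\gamma$ be the path that runs horizontally from $i\delta$ to $X+i\delta$ and then follows a ray of angle $\epsilon$. A second path runs vertically from $i\delta$ to $i$, passes just to the right of $i$, and continues horizontally until it joins the same ray.

Away from this detour, the waves $v_m^-$ have a fixed ordering on both paths: lower $m$ grows faster. On the vertical segment this is clear because $k_m$ is real for real $E$. Elsewhere, the growth rate in direction $e^{i\chi}$ is $\mathrm{Im}(e^{i\chi}k_m)/h$, and $\partial_mk_m=-w/k_m$. For real $E$ and $r$ in the first quadrant,

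$$
\tfrac12\arg w<\arg(w/k_m)<\tfrac12(\arg w+\pi).
$$

The rate therefore decreases with $m$ for $0\le\chi\le\pi/4$. An imaginary part of $E$ of order $h$ contributes only bounded factors on finite paths, and does not change the ordering on the ray.

Next we separate the two types of wave exactly. In the first quadrant, for $\mathrm{Im}\,r\ge\delta$,

$$
\mathrm{Re}\,k_m\gtrsim|r|^{-1/2},\qquad \|\mathcal C\|\lesssim|r|^{-1}+|r-i|^{-1}.
$$

On vertical lines, the waves $v^+$ thus decay upward and the waves $v^-$ grow. Let $U_+$ be the $d$-dimensional space of solutions that decay as $\mathrm{Im}\,r\to+\infty$ at bounded $\mathrm{Re}\,r$. It does not depend on the line chosen. At height $s$ the decay is at least $e^{-cs/h}$, while a bounded horizontal displacement costs at most $e^{C\sqrt s/h}$.

The space $U_+$ is a graph $a^-=Ga^+$. Its Riccati equation is

$$
G'=-\frac ih(kG+Gk)+\mathcal C_{-+}+\mathcal C_{--}G-G\mathcal C_{++}-G\mathcal C_{+-}G ,
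$$

where $k=\mathrm{diag}(k_m)$. This equation is contracting when integrated downward, and gives

$$
\|G\|\lesssim h\big(|r|^{-1/2}+|r-i|^{-1}\big)\qquad\text{for }|r-i|\gtrsim h^{2/3}.
$$

Points just below $i$ are reached by passing it at $45^\circ$, where the same contraction holds.

For any solution, the large component $z=a^--Ga^+$ now obeys a closed equation,

$$
z'=\big(-ik/h+\mathcal C_{--}-G\mathcal C_{+-}\big)z .
\tag{8}
$$

For Eq. (8), the WKB error is $\mathcal E=O(h)$ on $\gamma$. On the two legs of the second path, stopped at a distance $\rho$ from $i$, it is $O(h\rho^{-3/2})$. This follows because the coupling near $i$ is $O(\rho^{-1})$ and the gaps are of order $\rho^{1/2}$.

The same constructions apply in the other quadrants. In the lower half-plane, $v^+$ and $v^-$ exchange roles, and we call the decaying space $U_-$.

### 3.4 The point where the field vanishes

Near $r=i$, put

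$$
k_*=\sqrt{2E},\qquad t=\frac{2\sqrt2}{3k_*h}(1+ir)^{3/2},\qquad z=e^{-ik_*(r-i)/h}\chi .
$$

We have $w^2\simeq2(1+ir)$, $\theta'=1/w^2$ and $k_m\simeq k_*-mw/k_*$. On compact sets of $t\ne0$, Eq. (8) therefore converges to

$$
\frac{d\chi}{dt}=\Big(F_z+\frac{F_y}{3t}\Big)\chi .
\tag{9}
$$

The vertical segment corresponds to $t>0$. The horizontal lines to the right and left correspond to $\arg t=\pm3\pi/4$.

For spin 1/2, the combination $p=\chi_{1/2}-i\chi_{-1/2}$ satisfies $p''=(\frac14-\frac5{36t^2})p$. One solution is

$$
q(t)=\sqrt{t/\pi}\,K_{1/3}(t/2)\simeq e^{-t/2}.
$$

The solution asymptotic to $e^{-t/2}|{-\frac12}\rangle$ has $p=-iq(t)$. Those asymptotic to $e^{t/2}|\frac12\rangle$ on the right and left have $p=q(e^{-i\pi}t)$ and $p=q(e^{i\pi}t)$, respectively. The identity $K_\nu(e^{i\pi}x)+K_\nu(e^{-i\pi}x)=2\cos(\pi\nu)K_\nu(x)$ gives

$$
q(e^{-i\pi}t)-q(e^{i\pi}t)=-iq(t).
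$$

Hence the fundamental matrices normalized to $[1+O(1/t)]e^{tF_z}$ on the right and left are related by

$$
\chi^R=\chi^L\,e^{F_-}.
\tag{10}
$$

Both have this asymptotic form also for $t>0$. Equation (9) is linear in the spin operators, so taking the spin-$F$ representation proves Eq. (10) for every $F$.

We now match to Eq. (8). Let $\mathcal F_{\ge m}$ be the space of its solutions that grow no faster than $v_m^-$ on the ray. Let $\mathcal F_{\le m}$ be the space of solutions whose components $m'>m$ vanish at $i\delta$. On the horizontal and vertical legs, respectively, these spaces are spanned by pure solutions.

Stop either leg at $|t|=Z$. Multiplied by $e^{-I_m}e^{ik_*(r-i)/h}$, the pure solutions there form a matrix

$$
\chi^R\,e^{-tF_z}\big[1+O(1/Z)+o(1)\big]e^{tF_z}.
$$

Factor the bracket into two triangular matrices, with the right-hand factor preserving the spaces under consideration. Conjugation by $e^{tF_z}$ does not enlarge the entries of the left-hand factor. This is because $\mathrm{Re}\,t<0$ on the horizontal leg and $t>0$ on the vertical leg.

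Let $h\to0$ and then $Z\to\infty$. The spaces $\mathcal F_{\ge m}$ and $\mathcal F_{\le m}$ converge to the spans of the columns $m'\ge m$ and $m'\le m$ of $\chi^R$. The normalization of column $m$ is preserved.

The two spaces consequently meet in a line. Let $\Xi_m$ be its element with the asymptotic amplitude of $v_m^-$ at infinity. We have shown that

$$
e^{-I_m}e^{ik_*(r-i)/h}\,\Xi_m\to\chi^R|m\rangle .
$$

Any admixture of lower modes decays down the vertical leg, so $\Xi_m$ is pure at $i\delta$. Since it belongs to $\mathcal F_{\ge m}$, it is then pure all along $\gamma$. The same construction in the second quadrant gives a basis that converges to $\chi^L$.

### 3.5 The condition at the origin

We describe a solution by its large components in the two right-hand quadrants:

$$
z_{\rm upper}=\sum_m\alpha_me^{-I_m}\Xi_m,\qquad
z_{\rm lower}=\sum_m\tau_m^{-2}\beta_me^{-I_m}\Xi_m^{\rm lower}.
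$$

Here $\tau_m=e^{i\pi(j-m)/2+i\pi/4}$, and $\Xi^{\rm lower}_m$ is the mirror image of $\Xi_m$.

These $2d$ numbers determine the solution. Otherwise, a nonzero solution would belong to both $U_+$ and $U_-$. To exclude this, take the line $r=x+is$ with $x^2=h(|\ell|+1)/\Omega$. On it, Eq. (5) gives

$$
h^2\,\mathrm{Re}\langle u,\partial_s^2u\rangle\ge
\Big\langle u,\Big[2(\mathrm{Re}\,E-F_z-xF_x)-h^2\frac{\Lambda^2+1/32}{x^2}\Big]u\Big\rangle .
$$

The lowest eigenvalue of the bracket is

$$
h\Omega\Big[2\,\mathrm{Re}\,\mathcal N-|\ell|-1-\frac{\ell^2+1/32}{|\ell|+1}\Big]+o(h)>0 .
$$

Thus $|u|^2$ is convex in $s$, and a nonzero solution cannot decay at both ends.

The map in Eq. (6) carries the lower-right basis to the upper-left basis, multiplied by $\tau_m^2$. For a regular solution, $\beta$ is therefore the coefficient vector of $z_{\rm upper}$ in the left basis. By Eq. (10),

$$
\beta=\Sigma\alpha,\qquad \Sigma=e^{F_-}+o(1).
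\tag{11}
$$

The matrix $\Sigma$ is exactly triangular, since both bases respect the spaces $\mathcal F_{\le m}$. Equation (11) defines a $d$-dimensional space containing all regular solutions. It is therefore equivalent to regularity.

We also need a crude bound. Consider the strip

$$
0\le\mathrm{Re}\,r\le X,\qquad |\mathrm{Im}\,r|\le\delta,\qquad |r|\ge\sqrt h .
$$

By Gronwall's inequality, the size $\|u\|=|u|+h|u'|$ changes by at most $e^{C\delta/h}$ along a path of length $O(\delta)$ in this strip. Since the bases are pure at $\pm i\delta$,

$$
|\alpha_m|+|\beta_m|\lesssim e^{I_m+C\delta/h}\,\|u(i\delta)\| .
\tag{12}
$$

### 3.6 The condition at infinity

**Trapped sublevels.** At fixed $h$, each formal solution at an irregular singular point of a rational linear system is the asymptotic expansion of a true solution in any sufficiently narrow sector [16]. For $m>0$, there is thus a solution

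$$
O_m\simeq\kappa_m^{-1/2}\exp\Big(-\frac1h\int_{r_m}^r\kappa_m\Big)e_m,\qquad \kappa_m=\sqrt{2(mw-E)},
$$

as $r\to\infty$ in $|\arg r|\le2\epsilon$. Here $r_m$ is the turning point, which we bypass in the manner of Zwaan and Dunham [17]. Above and below the real axis, $k_m=\mp i\kappa_m$, so

$$
O_m\simeq e^{\mp i(\pi/4-A_m)}\,v_m^\mp,\qquad A_m=\frac1h\int_0^{r_m}k_m\,dr .
$$

Rescale $O_m$ and subtract multiples of the faster-decaying $O_{m'}$, $m'>m$, so that $\alpha=|m\rangle$. Call the result $\hat O_m$. The asymptotics below the axis give exactly

$$
\beta_{m'}=0\quad(m'<m),\qquad \beta_m=e^{-2i\Phi_m},\qquad \Phi_m=A_m-\tfrac\pi2(j-m+1).
$$

At $E=E_0$, this phase is the one in Eq. (1).

To bound the other $\beta_{m'}$, note that $z=e^{-I_m}\Xi_m$ is pure on $\gamma$. The remaining amplitudes satisfy

$$
(a^+)'=(ik/h+\mathcal C_{++}+\mathcal C_{+-}G)\,a^++\mathcal C_{+-}z .
\tag{13}
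$$

Integrate this inward from infinity. On the ray, the inward growth rate of the homogeneous part is below the outward decay rate of $z$, because $\epsilon$ is small. On the horizontal part of $\gamma$, that growth rate is at most $C\delta/h$. On the horizontal part, therefore,

$$
\|\hat O_m\|\lesssim e^{-I_m+C\delta/h}\,|v_m^-| .
\tag{14}
$$

Equation (12) now gives $|\beta_{m'}|\lesssim e^{I_{m'}-I_m+C\delta/h}$. This is exponentially small for $m'>m$.

**Open sublevels.** Within $U_+$ we have $z=0$, so Eq. (13) is closed. It has solutions on $\gamma$ that are pure in $v_m^+$ for $m\le0$, and these decay on the ray. Together with the $\hat O_m$, they span the $d$-dimensional space of decaying solutions.

Let $Y$ be a combination of these open solutions. It has $\alpha=0$, and its size changes by at most $e^{C\delta/h}$ along the horizontal part of $\gamma$.

From $X+i\delta$ down to $X-i\delta$, the open waves $v_m^+$ outgrow all others. By Sec. 3.2, $Y$ remains a combination of them, with relative error $o(1)$. At $X-i\delta$, its amplitudes are then given by $z_{\rm lower}$ to the same accuracy. The trapped terms in $z_{\rm lower}$ are negligible there, by Eq. (12) and the choice of $X$. Throughout the strip, it follows that

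$$
\|Y\|\lesssim e^{C\delta/h}\sum_{m\le0}|\beta_m|\,e^{-I_m}.
\tag{15}
$$

The $\beta_m$ with $m\le0$ are thus coordinates on the open solutions. By Eq. (12), the other $\beta_m$ of $Y$ are exponentially small in comparison.

The wave $m_0$ has the smallest $I_m$ among the open waves. It also decays most slowly on returning from $X-i\delta$ to $X$. Hence

$$
Y(X)=e^{-I_{m_0}}\big[\tau_{m_0}^{-2}\beta_{m_0}\,v_{m_0}^+(X)+o(\|\beta\|)\big],
\tag{16}
$$

with the corresponding statement for $hY'$.

## 4. Extracting the lifetime

### 4.1 Locating the level

A decaying solution has the form $u=\sum_{m>0}\alpha_m\hat O_m+Y$. Imposing Eq. (11) gives

$$
e^{-2i\Phi_m}\alpha_m=(e^{F_-}\alpha)_m+o(1)\quad(m>0),\qquad
\beta_m=(e^{F_-}\alpha)_m+o(1)\quad(m\le0).
\tag{17}
$$

The error terms are linear in the unknowns, holomorphic in $\mathcal N$, and uniformly small on the disc. The determinant of this system is

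$$
\prod_{m>0}\big(e^{-2i\Phi_m}-1\big)+o(1).
$$

For the top sublevel, $\Phi_F=\frac\pi2(\mathcal N-\ell-1)+o(1)$. The other phases have bounded derivatives in $\mathcal N$. Their factors therefore stay away from zero if $\eta$ is small enough.

Rouché's theorem gives exactly one zero. It is simple and lies at $\mathcal N=N+o(1)$.

Normalize $\alpha_F=1$. Since $(e^{-2i\Phi}-1)^{-1}=(i\cot\Phi-1)/2$, Eq. (17) reduces to Eq. (2). In particular,

$$
|\beta_{m_0}|^2=P+o(1).
\tag{18}
$$

### 4.2 The trapped wavefunction

By Eqs. (14) and (15), $e^{I_F}(u-\hat O_F)$ is exponentially small in the strip. It remains to describe $\hat O_F$ near the origin.

Start at any point of the right semicircle $|r|=Z\sqrt{h/\Omega}$, with $Z$ large. Move horizontally to a small fixed $\mathrm{Re}\,r=x_1$, climb gently to $\gamma$, and follow it. We may take $\delta\ll x_1^2$.

On the first leg, $\mathrm{Re}\,\kappa_F\gtrsim\mathrm{Re}\,r$, whereas $|\mathrm{Im}\,k_m|\lesssim|\mathrm{Re}\,r\,\mathrm{Im}\,r|$ for $m<F$. The corrections due to complex $E$ integrate to bounded factors. Thus $O_F$ is the fastest-decaying of all $2d$ modes on this leg. It is also the fastest-decaying on the rest of the path, because $\delta$ and $\epsilon$ are small.

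Section 3.2 applies to Eq. (7), with $\mathcal E=O(Z^{-2})+o(1)$. Hence $O_F$ has its WKB form on the semicircle and on the real axis out to $x_1$. Between $x_1$ and $X$, it is exponentially small by Eq. (14).

Set $\xi=r\sqrt{\Omega/h}$. The function

$$
f_h(\xi)=(h\Omega)^{1/4}\,e^{I_F}u/\sqrt\xi
$$

is entire. It is bounded on the right semicircle $|\xi|=Z$, on the left semicircle by Eq. (6), and inside by the maximum principle. Subsequences therefore converge on compact sets.

Write Eq. (5) in the basis $e_m$. The components $m<F$ of any limit vanish, and the top component satisfies

$$
-f''-f'/\xi+(\ell^2/\xi^2+\xi^2)f=2Nf .
$$

The WKB form fixes its size at large real $\xi$:

$$
|\sqrt\xi f|\simeq\xi^{-1/2}\exp\Big(-\int_{\sqrt{2N}}^\xi\!\sqrt{s^2-2N}\,ds\Big)
\simeq(2e/N)^{N/2}\,\xi^{N-1/2}e^{-\xi^2/2}.
$$

Up to a phase, the limit is thus $(2e/N)^{N/2}\,n!\,\xi^{|\ell|}L_n^{|\ell|}(\xi^2)e^{-\xi^2/2}$. The region $\xi>Z$ contributes only a Gaussian tail, so

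$$
\int_0^X|u|^2dr=e^{-2I_F}\Big(\frac{2e}{N}\Big)^{N}\frac{n!\,(n+|\ell|)!}{2\Omega}\,[1+o(1)].
\tag{19}
$$

We can now locate the energy more precisely. Take this oscillator state, cut it off smoothly at $x_1$, and rotate its spin to follow the field. Call the normalized result $\psi_0$.

The rotation is smooth in the plane. Its derivative coupling is $h^2$ times a first derivative, and the anharmonic term is $O(r^4)$. It follows that $\|(H-E_0)\psi_0\|=O(h^{3/2})$. In the identity

$$
(E-E_0)\langle\psi_0,\psi\rangle=\langle(H-E_0)\psi_0,\psi\rangle ,
$$

the overlap is asymptotic in modulus to the norm of $\psi$ on $r\le x_1$. Therefore $E-E_0=O(h^{3/2})$, as stated in Result 1.

### 4.3 What one learns from the outgoing flux

Equation (5) gives the continuity equation

$$
-2\,\mathrm{Im}\,E\int_0^X|u|^2dr=h^2\,\mathrm{Im}\langle u,u'\rangle\big|_{r=X}.
$$

The trapped terms are negligible at $X$. By Eqs. (16) and (18), the right side equals $he^{-2I_{m_0}}[P+o(1)]$. Combining this with Eq. (19), we obtain

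$$
\Gamma=2\omega\,\frac{(N/2e)^N}{n!\,(n+|\ell|)!}\;e^{-2(I_{m_0}-I_F)}\,[P+o(1)].
\tag{20}
$$

The actions may be evaluated at $E_0$, since a shift of $O(h^{3/2})$ changes them by $o(1)$. The substitution $s=\sin\vartheta$ gives

$$
I_{m_0}=\lambda S(m_0/F)+NS_1(m_0/F)+o(1).
$$

For $I_F$, split the integral at $s_1$, with $\sqrt h\ll s_1\ll1$. The harmonic region contributes, in excess of $\lambda S(1)$,

$$
N\Big[\tfrac12+\ln\big(2s_1\sqrt{\lambda/2N}\big)\Big]+o(1).
$$

The outer region contributes

$$
N\int_{\arcsin s_1}^{\pi/2}\frac{\cos\vartheta\,d\vartheta}{2\sin(\vartheta/2)}
=N\Big[\ln\frac{4(\sqrt2-1)}{s_1}+\sqrt2-2\Big]+o(1).
$$

Adding these, we find

$$
I_F=\lambda S(1)+N\Big[\sqrt2-\tfrac32+\ln\Big(8(\sqrt2-1)\sqrt{\lambda/2N}\Big)\Big]+o(1).
$$

Substitution in Eq. (20) yields Eq. (3) and completes the proof of Result 1. The closed forms in the table follow from

$$
S(1)=\tfrac43(\sqrt2-1),\quad S(0)=\sqrt2,\quad S(-1)=\tfrac43\sqrt2,\quad
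S_1(0)=\tfrac1{\sqrt2},\quad S_1(-1)=\sqrt2-\ln(1+\sqrt2).
$$

For $F=1/2$ and $F=1$, the exponent has a simple check. In momentum space, the atom tunnels through an ordinary barrier, with $|x|=[1-(1-p^2/2F)^2]^{1/2}$. The integral $(2/h)\int_0^{\sqrt2}|x|\,dp$ equals $8\lambda/3$ and $\frac23(4-\sqrt2)\lambda$, respectively.

### 4.4 Closing the leading channel

Now let $F=3/2$ or $2$, so that $m_0=F-2$. We show that time-reversal symmetry turns the zero of $P$ into a cancellation of exponential accuracy.

Define the defect $\mathcal D=\beta-\Sigma\alpha$, and consider its three components with $m\ge m_0$. Since $\Sigma$ is triangular, their common kernel is the sum of two spaces. One consists of the regular solutions. The other consists of solutions with $\alpha_m=\beta_m=0$ for $m\ge m_0$.

At real $E$, complex conjugation acts by $(\alpha,\beta)\mapsto(\tau^2\bar\beta,\tau^2\bar\alpha)$, where $\tau=\mathrm{diag}(\tau_m)$. It preserves both spaces. On real solutions, the kernel is therefore defined by three real equations.

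We may take these to be the top three components of

$$
\mathrm{Im}\big(e^{iF_-/2}\tau^{-1}\mathcal D\big)=0 .
$$

Indeed, these equations hold on the kernel. Writing $\alpha=\tau b$, they converge to $\mathrm{Im}(e^{-iF_-/2}b)=0$, so they are independent for small $h$.

Apply them to a real combination of the two trapped solutions. Its top components are

$$
b=(e^{i\Phi_F},\ se^{i\Phi_{F-1}},\ 0)+o(1),\qquad s\ \text{real}.
$$

Put $\nu_1=\langle F-1|F_-|F\rangle$ and $\nu_2=\langle F-2|F_-^2|F\rangle$. Up to an overall sign of $b$, the first two limiting equations are

$$
\sin\Phi_F=0,\qquad s\sin\Phi_{F-1}=\nu_1/2 .
$$

Their root is nondegenerate. The exact equations thus determine real $E$ and $s$, continuously in $\lambda$. The remaining expression is then

$$
-\frac{\nu_2}{4}\cot\Phi_{F-1}+o(1),
$$

which changes sign across $\lambda_*$. By the intermediate value theorem, all three defects vanish exactly at some $\lambda=\lambda_*+o(1)$.

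At this field, add an open solution $Y$ with $\beta_{m_0}=0$. Choose its lower coordinates to cancel the defects with $m<m_0$. By Eqs. (12) and (15), the only remaining defect has size

$$
O(\varrho),\qquad \varrho=e^{I_{m_0+1}-I_{m_0-1}+C\delta/h}.
$$

The determinant in Sec. 4.1 has a simple zero with derivative of order one. The minor without the top row and column is uniformly invertible. The true resonance therefore differs from this approximate solution by $O(\varrho)$, both in $\mathcal N$ and in its coordinates. In particular, it has $\beta_{m_0}=O(\varrho)$.

Since $I_{m_0+1}<I_{m_0}$, Eq. (15) now bounds its outgoing amplitude by $e^{-I_{m_0-1}+C\delta/h}$. The continuity equation and Eq. (19) give

$$
\Gamma\lesssim\omega\,e^{-2(I_{m_0-1}-I_F)+C\delta/h}.
$$

We have $2(I_{m_0-1}-I_F)=\sigma'\lambda+O(\ln\lambda)$. Choosing $\delta$ small in terms of $\zeta$ proves Result 2.

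## 5. Conclusion

The lifetime of an atom in a plugged magnetic trap is set by the complex point at which the field magnitude vanishes. All Zeeman sublevels meet there, and the single matrix $e^{F_-}$ describes the transitions among them. This gives the exponent and prefactor of the loss rate for any spin. It also reveals an interference that can close the main loss channel.

Our results concern stretched states, fixed vibrational quantum numbers and the limit of large $\lambda$. They omit axial curvature, interactions and the quadratic Zeeman effect. Thermal clouds would require estimates uniform in $n$ and $\ell$, and the accuracy at moderate $\lambda$ has not been tested numerically. The most direct experimental signature would be an oscillation of the lifetime of $|2,2\rangle$ atoms in a tight guide as the bias field is scanned.
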